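# A short proof that smooth numbers have exponent of distribution 5/8

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pascadi proved that smooth numbers are equidistributed in arithmetic progressions to moduli up to $x^{66/107-\varepsilon}$, and later up to $x^{5/8-\varepsilon}$. Both proofs rest on the Kuznetsov formula and on large sieve inequalities for exceptional Maass forms. We give a short proof of the stronger result that uses neither. After one dispersion step, the problem becomes a variance estimate on $\mathrm{SL}_2(\mathbb Z)$, which follows from the divisor bound and Selberg's inequality $\lambda_1\ge 3/16$.

## 1. Introduction

Let $S(x,y)$ be the set of positive integers up to $x$ with no prime factor above $y$, and let $\Psi(x,y)$ be its size. Let $\Psi_q(x,y)$ count its elements coprime to $q$, and $\Psi(x,y;a,q)$ those congruent to $a$ modulo $q$. With $u=\log x/\log y$, put
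$$R_{A,\delta}=\Psi(x,y)\left(\exp\Big(-\frac{\delta u}{\log^2(u+1)}\Big)(\log x)^{-A}+y^{-\delta}\right).$$

**Theorem 1.** *For every $\varepsilon>0$ there are $C,\delta>0$ with the following property. Let $x,y\ge2$ satisfy $(\log x)^C\le y\le x^{1/C}$, and let $a_1,a_2$ be integers with $1\le|a_1|,|a_2|\le x^\delta$. Then for all $A\ge0$,*
$$\sum_{\substack{q\le x^{5/8-\varepsilon}\\(q,a_1a_2)=1}}\left|\Psi(x,y;a_1\overline{a_2},q)-\frac{\Psi_q(x,y)}{\varphi(q)}\right|\ll_{\varepsilon,A}R_{A,\delta}.$$
*The implied constant is effective if $A<1$.*

If $C$ is enlarged so that $C\ge A/\delta$, the right side is $O(\Psi(x,y)(\log x)^{-A})$. So Theorem 1 contains both forms of the main theorem of [P1]: the one with exponent $66/107$, and the uniform one with exponent $(5-4\theta)/(8-6\theta)\le5/8$. Here $\theta\in[0,7/32]$ measures the failure of Selberg's eigenvalue conjecture.

### Earlier work

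The exponent $1/2$ is due to Granville [G]; see also Harper [H]. Fouvry and Tenenbaum [FT] reached $3/5$, using the dispersion estimates of Bombieri, Friedlander and Iwaniec [BFI]. Drappeau [D] obtained $3/5$ with the bound $R_{A,\delta}$.

Pascadi [P1] reached $66/107$ by combining an argument of Maynard [M], refined Deshouillers–Iwaniec estimates [DI], and the Kim–Sarnak bound. He then obtained $5/8$, the best known exponent, in [P3], using his new large sieve inequality for exceptional Maass forms [P2]. The recent extensions to large residues by Jain [J] and Yang [Y] also go through sums of Kloosterman sums.

### What is new

The contribution of this paper is the proof. It uses no Kuznetsov formula, spectral large sieve, Kim–Sarnak bound or deamplification. Its only arithmetic input about automorphic forms is Selberg's theorem of 1965, and any uniform spectral gap would give the same exponent.

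Here is the idea. For moduli of size $Q$, factor a smooth number as $mn\ell$ with $m,n\approx x/Q$ and $\ell\approx L=Q^2/x$. Dispersion leads to the following question. For typical $c\approx Q$ and $d\approx x/Q$, how often does $\overline{d\ell}/c$ fall in an arc slightly longer than $1/L$?

Complete $(c,d)$ to a matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb Z)$. For an arc about $0$, the event says that $\ell\mid a+tc$ for some small $t$. Its variance is therefore a count among about $x$ matrices, with a congruence condition to a modulus of size $L^2$. Since a variance is a sum of squares, we may count with any majorant we like. We choose a convolution of three hyperbolic discs. The divisor bound handles the two outer discs, each of area about $L^2$, and the spectral gap handles the middle one. This works when $L^4<x$, that is, when $Q<x^{5/8}$.

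Several ingredients are borrowed. The factorization is from [FT], and the removal of small conductors is from [D]. The sizes of the factors, and the device of fixing residues modulo the complementary divisor, follow [M] and [P1]. Controlling the exceptional spectrum by crude lattice point counts goes back to Sarnak and Xue [SX]; see also [GK]. Splitting an automorphic kernel into three factors is the method of Grimmelt and Merikoski [GM], who suggested that it should apply to progressions with large moduli. We prove the version we need from scratch.

### Results quoted

**(S)** Selberg's theorem [S], [I, Ch. 11]. On the functions of mean zero in $L^2(\Gamma_0(q)\backslash\mathbb H)$, the spectrum of the Laplacian lies in $[3/16,\infty)$. We also use the spectral decomposition of this space, and the fact that a radial convolution acts on a Laplace eigenfunction by a scalar depending only on the eigenvalue [I, Chs. 1 and 7].

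**(LS)** The large sieve [IK, Theorem 7.13]:
$$\sum_{f\le Z}\frac f{\varphi(f)}\sum_{\substack{\psi\bmod f\\ \text{primitive}}}\Big|\sum_{k\le K}\alpha_k\psi(k)\Big|^2\le(Z^2+K)\sum_{k\le K}|\alpha_k|^2.$$

**(H)** Harper's bound for small conductors [H], as stated in [D, Lemme 5]. There are $\eta_0,\delta_0,C_0>0$ such that, for $(\log x)^{C_0}\le y\le x$,
$$\sum_{q\le x}\frac1{\varphi(q)}\sum_{\substack{\chi\bmod q\\1<\operatorname{cond}\chi\le x^{\eta_0}}}\Big|\sum_{n\in S(x,y)}\chi(n)\Big|\ll_A R_{A,\delta_0}.$$
The constant is effective if $A<1$.

The bound (H) comes from Harper's theorem for exponent $1/2$. We use it only in the last paragraph of the proof, together with the classical estimate $\Psi(x,(\log x)^C)=x^{1-1/C+o(1)}$ for fixed $C>1$.

**Notation.** All parameters are at most $x^{O(1)}$. We write $X\lessapprox Y$ if $|X|\ll_\sigma x^\sigma Y$ for every $\sigma>0$, so logarithms and divisor functions are $\lessapprox1$. We write $n\sim N$ for $N<n\le2N$, and $\|\xi\|$ for the distance from $\xi$ to $\mathbb Z$. A star on a sum restricts it to reduced residues. In a fraction $\bar d/c$, the inverse is taken modulo $c$.

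## 2. Counting matrices

Write $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ for an element of $G=\mathrm{SL}_2(\mathbb Z)$. For functions and sets that depend only on $\gamma$ modulo some $n$, let $\mathbb E$ and $\mathbb P$ denote the mean and the density in $\mathrm{SL}_2(\mathbb Z/n\mathbb Z)$.

A *linear condition* modulo $\ell$ is a congruence $\mathbf p\cdot(a,c)\equiv0\pmod\ell$, where $\mathbf p\in\mathbb Z^2$ is a primitive row vector. It has *height at most $B$* if some multiple of $\mathbf p$ is congruent modulo $\ell$ to a nonzero integer vector $\mathbf w\in[-B,B]^2$.

**Lemma 2.** *Let $L,D\ge1$ and $D^2\ge L^3$. There is a finitely supported measure $\nu\ge0$ on $G$ with the following properties.*

1. *If $|a|,|c|\le2DL$ and $|b|,|d|\le D$, then $\nu(\gamma)\gg1/(D^2L)$.*
2. *If $\Omega\subset G$ is defined by two linear conditions of height at most $B$, with moduli $\ell_1,\ell_2\le2L$, then*
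$$\nu(\Omega)-\mathbb P(\Omega)\lessapprox\frac{B^4}{[\ell_1,\ell_2]}\Big(\frac{L^3}{D^2}\Big)^{1/4}.$$

*Proof.* **The measure.** Let $\rho$ be hyperbolic distance. A disc of radius $r$ has area $2\pi(\cosh r-1)$. Let $k_r(z,w)$ be $\mathbf 1_{\rho(z,w)\le r}$ divided by this area. Put
$$r=\log(4L^2),\qquad s=4+\log\frac{D^2}{2L^3},\qquad z_1=\frac i{2L},$$
and define
$$\nu(\gamma)=\frac\pi6\,(k_r*k_s*k_r)(\gamma z_1,i).$$
For $\gamma$ as in part 1,
$$2\cosh\rho(\gamma z_1,i)=\frac{a^2+c^2}{2L}+2L(b^2+d^2)\le8D^2L=e^{2r+s-4}.$$
So the geodesic from $\gamma z_1$ to $i$ can be cut into three pieces of lengths at most $r-1$, $s-2$ and $r-1$. The unit discs about the two cut points contribute $\gg e^{-2r-s}$ to the convolution. This proves part 1.

**Unfolding.** Let $q=[\ell_1,\ell_2]\le4L^2$ and $\Gamma=\Gamma_0(q)$. Let $\mathbf p_j,\mathbf w_j$ be the vectors attached to the two conditions. We may assume that $\Omega$ contains a matrix $\tau$. Then $\mathbf p_j\tau\equiv(0,\text{unit})\pmod{\ell_j}$. Hence $\tau\gamma\in\Omega$ exactly when $q\mid c$. Thus $\Omega=\tau\Gamma$, and $X=\Gamma\backslash\mathbb H$ has area $\pi/(3\,\mathbb P(\Omega))$.

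Put $z_2=\tau^{-1}i$ and
$$f_j(z)=\sum_{\gamma\in\Gamma/\pm1}k_r(\gamma z_j,z)\qquad(j=1,2),$$
so that $\int_Xf_j=1$. Let $A_s$ be convolution with $k_s$, acting on $L^2(X)$. Unfolding gives $\nu(\Omega)=\frac\pi3\langle A_sf_1,f_2\rangle$.

**The middle disc.** On an eigenfunction with eigenvalue $\sigma(1-\sigma)$, the operator $A_s$ acts by the mean of $(\operatorname{Im}z)^\sigma$ over the disc of radius $s$ about $i$. Points $\xi+iv$ of that disc satisfy $e^{-s}\le v\le e^s$ and $\xi^2\ll ve^s$. By (S), we may take $1/2\le\operatorname{Re}\sigma\le3/4$ on the nonconstant spectrum. So the norm of $A_s$ on functions of mean zero is
$$\ll\sup_\sigma\ e^{-s/2}\int_{e^{-s}}^{e^s}v^{\operatorname{Re}\sigma-1/2}\,\frac{dv}v\ll se^{-s/4}.$$
Therefore
$$\nu(\Omega)-\mathbb P(\Omega)\lessapprox(L^3/D^2)^{1/4}\,\|f_1\|_2\|f_2\|_2.\tag{1}$$

**The outer discs.** If $z,z'$ are at distance $\rho$ and have midpoint $m$, the hyperbolic law of cosines gives
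$$\cosh\rho(\zeta,z)+\cosh\rho(\zeta,z')=2\cosh(\rho/2)\cosh\rho(\zeta,m).$$
So the discs of radius $r$ about $z$ and $z'$ meet in area at most $2\pi\cosh r/\cosh(\rho/2)$. They are disjoint if $\rho>2r$.

Let $N_j(Y)$ count the $\gamma\in\Gamma$ with $2\cosh\rho(z_j,\gamma z_j)\le Y^2$. Unfolding and splitting dyadically, we get
$$\|f_j\|_2^2=\sum_{\gamma\in\Gamma/\pm1}(k_r*k_r)(z_j,\gamma z_j)\lessapprox\max_{1\le Y\ll L^2}\frac{N_j(Y)}{L^2Y}.\tag{2}$$
We estimate $N_j(Y)$ with the following consequence of the divisor bound.

> $(*)$ There are $\lessapprox Z/q$ integer matrices with a given determinant, $abcd\ne0$, $q\mid bc$ and $|bc|\le Z$.

Indeed, there are at most $2Z/q$ values of $bc$, and each determines $ad$.

The matrices counted by $N_1(Y)$ satisfy $q\mid c$ and
$$a^2+(2Lb)^2+(c/2L)^2+d^2\le Y^2.$$
Of these, $O(Y+LY/q)$ have a zero entry. By $(*)$, there are $\lessapprox Y^2/q$ others. Since $q,Y\ll L^2$, we get $N_1(Y)\lessapprox YL^2/q$.

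If $\gamma$ is counted by $N_2(Y)$, then $\gamma'=\tau\gamma\tau^{-1}$ has entries of size at most $Y$. Also $\mathbf p_j\gamma'\equiv d\,\mathbf p_j\pmod{\ell_j}$, and hence $\mathbf w_j\gamma'\equiv d\,\mathbf w_j\pmod{\ell_j}$. Define a nonsingular integer matrix $g$, with entries of size at most $B^2$, as follows.

- If $\mathbf w_1,\mathbf w_2$ are independent, they are the rows of $g$.
- Otherwise, the first row is a nonzero common multiple of $\mathbf w_1$ and $\mathbf w_2$, and the second is a standard basis vector independent of it.

Consider $g\gamma'\operatorname{adj}(g)$. It determines $\gamma$, has determinant $(\det g)^2$, and has entries $O(B^4Y)$. In the first case, its two off-diagonal entries are divisible by $\ell_1$ and $\ell_2$ respectively. In the second, its upper right entry is divisible by both. Either way, $q$ divides the product of the off-diagonal entries.

There are $\lessapprox B^4Y$ such matrices with a zero entry, and by $(*)$ there are $\lessapprox B^8Y^2/q$ others. Hence $N_2(Y)\lessapprox B^8YL^2/q$.

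Now (2) gives $\|f_1\|_2\|f_2\|_2\lessapprox B^4/q$, and part 2 follows from (1). ∎

## 3. The variance estimate

For $H\ge2$, define functions on $\mathbb R/\mathbb Z$ by
$$F(\xi)=H\max(0,1-H\|\xi\|),\qquad\Delta=F-1.$$
Then $\Delta$ has mean zero, total variation $2H$ and Lipschitz constant $H^2$.

**Proposition 3.** *Let $h$ be an integer with $1\le|h|\le L/H\le B$. Let $\omega$ be a rational number with denominator at most $B$, let $D\ge L^{3/2}$, and let $|\lambda_\ell|\le1$. Then*
$$\sum_{\substack{c\le2DL,\ d\le D\\(c,d)=1}}\max_I\Bigg|\sum_{\substack{\ell\in I\\(\ell,c)=1}}\lambda_\ell\,\Delta\Big(\frac{h\,\overline{d\ell}}c+\omega\Big)\Bigg|\lessapprox D^2L^2\kappa^{1/2},$$
*where $I$ runs over the subintervals of $(L,2L]$ and*
$$\kappa=\frac HL+B^{16}\Big(\frac{L^3}{D^2}\Big)^{1/4}.$$

*Proof.* For any numbers $x_\ell$, Fourier expansion of $\mathbf 1_I$ gives
$$\Big|\sum_{\ell\in I}x_\ell\Big|\ll\int_0^1\min(L,\|\vartheta\|^{-1})\Big|\sum_{\ell\sim L}x_\ell e^{2\pi i\ell\vartheta}\Big|\,d\vartheta.$$
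So we may take $I=(L,2L]$, at the cost of a logarithm. By Cauchy–Schwarz, it then suffices to prove that the sum $\mathcal V$ of the squared absolute values satisfies $\mathcal V\lessapprox D^2L^3\kappa$.

**Passing to matrices.** Let $\Phi$ be either $F$ or $F'/H$. In both cases $\Phi$ is real, bounded by $H$, supported in $\|\xi\|\le1/H$, and of variation $O(H)$. Hence $\widehat\Phi(n)\ll\min(1,H/|n|)$. For $\gamma\in G$ and $0\le\xi\le1$, put
$$X_\ell(\gamma,\xi)=\sum_{t\bmod\ell}\Phi\Big(\frac{h(\xi+t)}\ell+\omega\Big)\mathbf 1_{\ell\mid a+tc}-\widehat\Phi(0)\sum_{\ell'\mid\ell}\mu(\ell')\mathbf 1_{\ell'\mid c}.\tag{3}$$
Since $(a,c)=1$, this vanishes if $(\ell,c)>1$. Otherwise it equals $\Phi(h(\xi+t)/\ell+\omega)-\widehat\Phi(0)$, where $t\equiv-a\bar c\pmod\ell$.

Complete each pair $(c,d)$ to a matrix $\gamma\in G$ with $1\le a\le c$, so that $0\le b<d$. If $\ell\mid a+tc$, then $(a+tc)/\ell$ is an inverse of $d\ell$ modulo $c$. Thus
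$$\frac{\overline{d\ell}}c\equiv\frac{a/c+t}\ell\pmod1.$$
So the sum over $\ell$ in the proposition is $W(a/c)$, where $W(\xi)=\sum_{\ell\sim L}\lambda_\ell X_\ell(\gamma,\xi)$ with $\Phi=F$.

As in Gallagher's proof of the large sieve, we use
$$|W(a/c)|^2\le2\int_0^1\big(|W(\xi)|^2+|W'(\xi)|^2\big)\,d\xi.$$
The derivative $W'$ has the same form as $W$, with $\Phi=F'/H$ and with coefficients $\lambda_\ell hH/\ell$, which are again bounded by $1$. Insert the majorant $\nu$ of Lemma 2 and expand the squares. This gives
$$\mathcal V\ll D^2L\max_\Phi\sum_{\ell_1,\ell_2\sim L}\Big|\int_0^1\sum_\gamma\nu(\gamma)X_{\ell_1}X_{\ell_2}\,d\xi\Big|.\tag{4}$$
Fix $\ell_1,\ell_2$, and let $g=(\ell_1,\ell_2)$.

**Replacing $\nu$ by the uniform measure.** Let $n\le B$ be the denominator of $\omega$. If the coefficient indexed by $t$ in (3) is nonzero, then $\|ht/\ell+\omega\|\le2/H$. Hence $nht\equiv j\pmod\ell$ for some $|j|\le4B^2$.

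Each $j$ arises from at most $|nh|\le B^2$ residues $t$, so there are $O(B^4)$ such $t$. For each of them, $nh\,(1,t)\equiv(nh,j)\pmod\ell$, so the condition $\ell\mid a+tc$ has height at most $4B^2$.

Thus (3) is a linear combination of indicators of linear conditions of height at most $4B^2$. For each $\ell'\mid\ell$, the conditions of modulus $\ell'$ have coefficients of total size $O(B^4\ell')$. By Lemma 2, uniformly in $\xi$,
$$\sum_\gamma\nu(\gamma)X_{\ell_1}X_{\ell_2}-\mathbb E\,X_{\ell_1}X_{\ell_2}\lessapprox B^{16}\Big(\frac{L^3}{D^2}\Big)^{1/4}\sum_{\ell_1'\mid\ell_1,\ \ell_2'\mid\ell_2}\frac{\ell_1'\ell_2'}{[\ell_1',\ell_2']}\lessapprox g\kappa.$$

**The uniform measure.** Condition on $(c,\ell_1\ell_2)=1$. Then $t\equiv-a\bar c$ is uniform modulo $\ell_1\ell_2$, because adding the second row of $\gamma$ to the first shifts $t$ by $-1$. For $\xi$ uniform in $[0,1]$, the sum $\xi+t$ is therefore uniform on $\mathbb R/\ell_1\ell_2\mathbb Z$. By Parseval's identity,
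$$\Big|\int_0^1\mathbb E\,X_{\ell_1}X_{\ell_2}\,d\xi\Big|\le\sum_{n_1/\ell_1=n_2/\ell_2\ne0}|\widehat\Phi(n_1)\widehat\Phi(n_2)|\ll\sum_{j\ge1}\min\Big(1,\frac{gH}{jL}\Big)^2\ll\frac{gH}L.$$

So each term of the sum in (4) is $\lessapprox g\kappa$. Since $\sum_{\ell_1,\ell_2\sim L}(\ell_1,\ell_2)\lessapprox L^2$, we obtain $\mathcal V\lessapprox D^2L^3\kappa$. ∎

## 4. Dispersion

Let $T\ge2$. It will be a tiny power of $x$, and we do not economize on its exponents. Define
$$\mathcal E_q(n)=\frac1{\varphi(q)}\sum_{\substack{\chi\bmod q\\\operatorname{cond}\chi>T}}\chi(n).$$

**Proposition 4.** *Let $M,N,L,Q\ge1$ satisfy $K:=2NL=QT$, and put $H=Q/(2M)$. If $H\ge2$, assume that*
$$T^{23}\le L/H\le T^{24},\qquad L^3/N^2\le T^{-2000}.\tag{5}$$
*Then for any integer $a$ with $1\le|a|\le T$, and any $|\beta_n|,|\lambda_\ell|\le1$,*
$$\mathcal S:=\sum_{\substack{q\sim Q\\(q,a)=1}}\sum_{|m|\le M}\Big|\sum_{n\le N}\sum_{\ell\sim L}\beta_n\lambda_\ell\,\mathcal E_q(mn\ell\bar a)\Big|\lessapprox\frac{MK}{T^{1/2}}.$$

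*Proof.* Throughout, $q\sim Q$ and $(q,a)=1$. Put $\alpha_k=\sum_{n\ell=k}\beta_n\lambda_\ell$, with $n\le N$ and $\ell\sim L$. Then $\alpha_k\lessapprox1$, and $\alpha_k=0$ for $k>K$. For $(b,q)=1$, write
$$E_q(b)=\sum_k\alpha_k\mathcal E_q(k\bar b)=U_q(b)-V_q(b),$$
where
$$U_q(b)=\sum_{k\equiv b\ (q)}\alpha_k,\qquad V_q(b)=\sum_\psi c_{q,\psi}\overline{\psi(b)}.$$
Here $\psi$ runs over the primitive characters of conductor at most $T$, of which there are at most $T^2$. The coefficient $c_{q,\psi}$ vanishes unless $\operatorname{cond}\psi\mid q$, and $c_{q,\psi}\lessapprox K/Q=T$.

By Cauchy–Schwarz,
$$\mathcal S^2\ll QM\sum_q\sum_{\substack{|m|\le M\\(m,q)=1}}|E_q(a\bar m)|^2.$$
Define
$$\Sigma_0=\sum_q\sum_{b\bmod q}^*|E_q(b)|^2,\qquad\Sigma_1=\sum_q\sum_{b\bmod q}^*\Delta\Big(\frac{a\bar b}q\Big)|E_q(b)|^2.$$
If $H<2$, each class modulo $q$ contains $O(M/Q)$ values of $m$, so $\mathcal S^2\ll M^2\Sigma_0$. If $H\ge2$, the values of $m$ are distinct modulo $q$ and satisfy $F(m/q)\ge H/2$, so $\mathcal S^2\ll M^2(\Sigma_0+\Sigma_1)$. It therefore suffices to bound $\Sigma_0$, and when $H\ge2$ also $\Sigma_1$, from above by $x^{o(1)}K^2/T$. Note that $K^2/T=QK$.

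For $\Sigma_0$, use orthogonality and write $q=fg$, where $f$ is the conductor. Applying (LS) on dyadic ranges of $f$ gives
$$\Sigma_0\le\sum_{g\le2Q}\frac1{\varphi(g)}\sum_{T<f\le2Q}\frac1{\varphi(f)}\sum_{\substack{\psi\bmod f\\\text{primitive}}}\Big|\sum_{(k,g)=1}\alpha_k\psi(k)\Big|^2\lessapprox\Big(Q+\frac KT\Big)K\ll QK.$$

Now let $H\ge2$. We record two consequences of (5). First, $N\ge LT$, so
$$Q\ge L^2\ge T^{46}H^2.\tag{6}$$
Second, let $1\le g\le T$ and $1\le|h|\le T^2$, and let $\omega$ have denominator at most $T$. Apply Proposition 3 with $(L/g,Ng,T^{24})$ in place of $(L,D,B)$. Then $\kappa\le T^{-22}+T^{384-500}$. So for any $|\lambda'_\ell|\le1$,
$$\sum_{\substack{c\le K,\ d\le N\\(c,d)=1}}\ \max_{I\subset(L/g,\,2L/g]}\Bigg|\sum_{\substack{\ell\in I\\(\ell,c)=1}}\lambda'_\ell\,\Delta\Big(\frac{h\,\overline{d\ell}}c+\omega\Big)\Bigg|\lessapprox K^2T^{-11}.\tag{7}$$
We expand $|U_q-V_q|^2$ in $\Sigma_1$ and treat the terms in turn.

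**The term $|V_q|^2$.** Let $\chi$ be a character modulo $q$ of conductor at most $T^2$. By Möbius inversion, $\chi$ is a combination, with bounded coefficients, of $\lessapprox T^2$ indicators of residue classes modulo divisors of $q$. On each such class, the points $m/q$ are equally spaced in $\mathbb R/\mathbb Z$. Since $\Delta$ has mean zero and variation $2H$, its sum over these points is $O(H)$. Hence
$$\sum_{m\bmod q}\chi(m)\Delta(m/q)\lessapprox T^2H.$$
As a function of $m=a\bar b$, the quantity $|V_q(b)|^2$ is a combination of at most $T^4$ such characters, with coefficients $\lessapprox T^2$. Its contribution is $\lessapprox QT^8H\le QK$, by (6).

**The cross terms.** These contribute
$$\lessapprox T\sum_\psi\sum_q\sum_{\substack{n\le N\\(n,q)=1}}\Bigg|\sum_{\substack{\ell\sim L\\(\ell,q)=1}}\lambda_\ell\psi(\ell)\,\Delta\Big(\frac{a\,\overline{n\ell}}q\Big)\Bigg|.$$
By (7) with $g=1$, this is $\lessapprox K^2T^{-8}$.

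**The diagonal of $|U_q|^2$.** Since $\Delta\le F$, this contributes at most
$$\sum_q\sum_{(k,q)=1}|\alpha_k|^2F(a\bar k/q)\lessapprox H\,\#\{(q,k,m):k\le K,\ |m|\le4M,\ q\mid mk-a\}.$$
Separate the cases $mk\ne a$ and $mk=a$. The divisor bound then shows that this is $\lessapprox H(MK+Q)\ll QK$.

**The off-diagonal of $|U_q|^2$.** What remains is
$$\sum_{0<|t|<T}\ \sum_{k\le K}\sum_{n\le N}\sum_{\ell\sim L}\overline{\alpha_k}\,\beta_n\lambda_\ell\,\Delta\Big(\frac{a\bar k}q\Big),\qquad q=\frac{n\ell-k}t,\tag{8}$$
restricted to the terms where $q$ is an integer, $q\sim Q$ and $(q,ak)=1$. When $(k,t)=1$, reciprocity gives $\bar k/q\equiv-t\,\overline{n\ell}/k+1/(kq)$, which leads directly to (7). The following computation also covers common factors.

Fix $t$ and the classes of $k,n,\ell$ modulo $|a|t^2$. There are $O(T^{10})$ choices. Write
$$v=(k,t)=v_1v_2,$$
where $v_2$ is the largest divisor of $v$ coprime to $k/v$. Our choice fixes $v_1$ and $v_2$. It also decides whether $q$ is an integer, and if so it fixes $q$ modulo $at$. We may therefore assume that $q$ is an integer coprime to $av$. Put
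$$c=\frac k{v_2},\qquad w=\frac{n\ell}{v_1}=v_2\Big(\frac kv+\frac tv\,q\Big).\tag{9}$$
The integer $c=v_1(k/v)$ has the same prime factors as $k/v$, so it is coprime to $v_2$ and to $t/v$. Hence the remaining condition $(q,k)=1$ is equivalent to $(w,c)=1$.

Under this condition, $q,c,v_2$ are pairwise coprime, and modulo $1$ we have
$$\frac{\bar k}q+\frac{\overline{v_2q}}c+\frac{\overline{cq}}{v_2}\equiv\frac1{kq},\qquad\frac{\overline{v_2q}}c\equiv\frac{\overline{wq}}{v_1}+\frac tv\cdot\frac{\bar w}c.$$
The first congruence is the Chinese remainder theorem. The second is the formula for $w$ in (9), multiplied by $\overline{wv_2q}/c$. Together they give
$$\frac{a\bar k}q\equiv\frac{h\bar w}c+\omega+\frac a{kq},\qquad h=-\frac{at}v,\qquad\omega=-a\Big(\frac{\overline{wq}}{v_1}+\frac{\overline{cq}}{v_2}\Big).$$
Here $1\le|h|\le T^2$, and $\omega$ has denominator at most $T$. Our choice of classes fixes $w$ modulo $v_1$, $c$ modulo $v_2$ and $q$ modulo $v$. So it fixes $\omega$ modulo $1$.

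Dropping $a/(kq)$ changes $\Delta$ by at most $H^2T/Q\le T^{-45}$, by (6). Since (8) has $O(K^2T)$ terms, the total error is negligible.

The number $g=(\ell,v_1)$ is also fixed, and $v_1/g$ divides $n$. So $w=d\ell'$, where
$$d=ng/v_1\le N,\qquad\ell'=\ell/g\sim L/g.$$
The pair $(c,d)$ determines $(k,n)$. Given this pair, the condition $q\sim Q$ restricts $\ell'$ to an interval. The congruence condition on $\ell$ does not involve $(c,d)$, so it can be absorbed into the coefficients.

Hence (7) bounds the contribution of each choice by $\lessapprox K^2T^{-11}$. Summing over the $O(T^{10})$ choices gives $\lessapprox K^2/T$, as required. ∎

## 5. Proof of Theorem 1

We may assume that $\varepsilon\le1/10$ and that $x$ is large. Put
$$\eta=\min(\eta_0,\varepsilon/300),\quad T=x^\eta,\quad C=\max(C_0,20/\eta),\quad\delta=\min(\delta_0,\eta/20).$$
Then $y,|a_1|,|a_2|\le T^{1/20}$. We claim that for $1\le Q\le x^{5/8-\varepsilon}$,
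$$\sum_{\substack{q\sim Q\\(q,a_1a_2)=1}}\Big|\sum_{r\in S(x,y)}\mathcal E_q(a_2r\overline{a_1})\Big|\lessapprox xT^{-1/4}.\tag{10}$$

**Factorization.** Put
$$L_0=\max\Big(1,\frac{T^{24}Q^2}x\Big),\qquad N_0=\frac{QT}{2y^2L_0}\ge1.$$
List the prime factors of $r$ in nondecreasing order. Let $\ell$ be the shortest initial product exceeding $L_0$. Let $n$ be the shortest product of the following primes that exceeds $N_0$, and let $m=r/(n\ell)$.

This procedure can fail only if $r\le yL_0N_0\le x^{3/4}$. We have $|\mathcal E_q(j)|\le\mathbf 1_{j\equiv1\,(q)}+T^2/\varphi(q)$. So by the divisor bound, the failures contribute $\lessapprox x^{3/4}T^2+Q$ to (10), which is acceptable.

For the other $r$, fix the largest prime factors $p$ of $\ell$ and $p'$ of $n$. There are at most $y^2$ choices. The triples $(\ell,n,m)$ that occur are exactly those with $\ell nm\le x$ that satisfy three separate conditions:

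- $L_0<\ell\le pL_0$, and the largest prime factor of $\ell$ is $p$;
- $N_0<n\le p'N_0$, all prime factors of $n$ lie in $[p,p']$, and $p'\mid n$;
- $m\le x/(L_0N_0)$, and all prime factors of $m$ lie in $[p',y]$.

To remove the condition $\ell nm\le x$, take the even trapezoidal function equal to $1$ for $|\xi|\le\log\lfloor x\rfloor$ and to $0$ for $|\xi|\ge\log(\lfloor x\rfloor+1)$. Fourier inversion gives, for positive integers $r$,
$$\mathbf 1_{r\le x}=\int_{\mathbb R}\phi(\vartheta)r^{i\vartheta}\,d\vartheta,\qquad\phi(\vartheta)\ll\min\big(\log x,\ |\vartheta|^{-1},\ x\vartheta^{-2}\big).$$
Since $\int|\phi|\ll\log x$, this separates the variables at the cost of a logarithm.

**Applying Proposition 4.** Split $\ell$ into ranges $\ell\sim L$ with $L_0\le L\le yL_0$. Take $a=a_1$, regard $a_2m$ as the outer variable, and set
$$N=\frac{QT}{2L}\ge yN_0,\qquad M=\frac{|a_2|x}{L_0N_0},\qquad\text{so that}\quad H=\frac{Q^2T}{4|a_2|y^2x}.$$
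If $H\ge2$, then $L_0=T^{24}Q^2/x$. In that case
$$T^{23}\le\frac LH\le4|a_2|y^3T^{23}\le T^{24}$$
and
$$\frac{L^3}{N^2}=\frac{4L^5}{Q^2T^2}\le T^{125}\,\frac{Q^8}{x^5}\le T^{125}x^{-8\varepsilon}\le T^{-2000}.$$
The last line is where the exponent $5/8$ enters. So (5) holds, and Proposition 4 applies in all cases.

We have $MK=2|a_2|y^2x$. Summing over $p$, $p'$ and $L$ gives a total of
$$\lessapprox y^2MKT^{-1/2}=2|a_2|y^4xT^{-1/2}\ll xT^{-1/4}.$$
This proves (10).

**Conclusion.** By orthogonality,
$$\Psi(x,y;a_1\overline{a_2},q)-\frac{\Psi_q(x,y)}{\varphi(q)}=\frac1{\varphi(q)}\sum_{\substack{\chi\bmod q\\1<\operatorname{cond}\chi\le T}}\chi(a_2\overline{a_1})\sum_{r\in S(x,y)}\chi(r)+\sum_{r\in S(x,y)}\mathcal E_q(a_2r\overline{a_1}).$$
Both sides vanish for $q=1$. Take absolute values and sum over $q$. By (H), the first term contributes $O_A(R_{A,\delta})$. By (10), the second contributes $O_\varepsilon(x^{1-\eta/5})$. This is also $O_\varepsilon(R_{A,\delta})$, because
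$$\Psi(x,y)\,y^{-\delta}\ge x^{1-2/C-o(1)}\ge x^{1-\eta/10-o(1)}.$$
All constants other than the one in (H) are effective. This proves Theorem 1. ∎
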